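# The Dirichlet-to-Neumann Semigroup for Elliptic Systems on Lipschitz Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponents $p$ for which the Dirichlet-to-Neumann semigroup of every symmetric elliptic system with Hölder continuous coefficients, on every bounded Lipschitz domain $\Omega\subset\mathbb R^n$, $n\ge3$, acts on $L^p(\partial\Omega)$. They are given by $|\frac1p-\frac12|\le\frac1{n-1}$. In this range the semigroup is analytic of angle $\pi/2$. For $n=3$ this includes $L^1(\partial\Omega)$ and $C(\partial\Omega)$. The positive results also hold for the traction operator of isotropic elasticity.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded Lipschitz domain whose boundary is connected. Let $\mathcal L=-\operatorname{div}(A\nabla)$ act on $\mathbb C^m$-valued functions, where $A(x)$ is a real symmetric linear map on the space of $m\times n$ matrices. We allow two classes of coefficients. In the first,
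$$
\mu|\xi|^2\le A(x)\xi\cdot\xi\le\mu^{-1}|\xi|^2\ \text{ for some }\mu>0,\qquad A\text{ is Hölder continuous on }\mathbb R^n. \tag{1.1}
$$
The second is isotropic elasticity, where $m=n$ and
$$
A\xi\cdot\xi=\tfrac{\mu_1}{2}|\xi+\xi^T|^2+\mu_2(\operatorname{tr}\xi)^2,\qquad \mu_1>0,\quad \mu_2>-2\mu_1/n. \tag{1.2}
$$

Put $a(u,v)=\int_\Omega A\nabla u\cdot\nabla\bar v\,dx$. The Dirichlet-to-Neumann operator $\Lambda$ sends the trace of $u\in H^1(\Omega)$ to $g\in L^2(\partial\Omega)$ whenever $a(u,v)=\int_{\partial\Omega}g\cdot\bar v\,d\sigma$ for all $v\in H^1(\Omega)$. In this case $\mathcal Lu=0$, and we write $g=\partial u/\partial\nu$. The operator $\Lambda$ is self-adjoint and nonnegative on $L^2(\partial\Omega)$.

For $0<\theta<\pi$ let $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|\le\theta\}$. If $\lambda\in\Sigma_\theta$, then $(\lambda+\Lambda)^{-1}f$ is the trace of the solution $u\in H^1(\Omega)$ of the Robin problem
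$$
\mathcal Lu=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}+\lambda u=f\ \text{ on }\partial\Omega. \tag{1.3}
$$
We ask for which $p$ the semigroup $e^{-t\Lambda}$ acts on $L^p(\partial\Omega)$. The three theorems below give the answer. The norm of $L^p(\partial\Omega)$ is denoted by $\|\cdot\|_p$.

**Theorem 1.4.** *Assume (1.1) or (1.2). Let $1<p<\infty$ and $|\frac1p-\frac12|\le\frac1{n-1}$. For each $\theta<\pi$ there is a constant $C$ such that*
$$
\Big\|\Big(\sum_j|\lambda_j(\lambda_j+\Lambda)^{-1}f_j|^2\Big)^{1/2}\Big\|_p\le C\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p \tag{1.5}
$$
*for all finite families $\lambda_j\in\Sigma_\theta$ and $f_j\in L^2\cap L^p(\partial\Omega)$. Consequently $e^{-t\Lambda}$ defines a strongly continuous, bounded analytic semigroup of angle $\pi/2$ on $L^p(\partial\Omega)$, and its generator has maximal $L^s$ regularity for $1<s<\infty$.*

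For $n=3$ this covers all $1<p<\infty$. The endpoints can be reached as well.

**Theorem 1.6.** *Assume (1.1) or (1.2), and let $n=3$. If $\lambda\in\Sigma_\theta$ and $f\in L^\infty(\partial\Omega)$, the solution of (1.3) is continuous on $\overline\Omega$, and*
$$
|\lambda|\,\|u\|_{L^\infty(\Omega)}\le C\,\|f\|_\infty \tag{1.7}
$$
*with $C$ independent of $\lambda$ and $f$. The semigroup $e^{-t\Lambda}$ is strongly continuous and bounded analytic of angle $\pi/2$ on $C(\partial\Omega)$ and on $L^1(\partial\Omega)$.*

For $n\ge4$ the range in Theorem 1.4 is $\frac{2(n-1)}{n+1}\le p\le\frac{2(n-1)}{n-3}$. In the class (1.1) it cannot be enlarged.

**Theorem 1.8.** *Let $n\ge4$, $1\le p\le\infty$ and $|\frac1p-\frac12|>\frac1{n-1}$. There exist a bounded Lipschitz domain $\Omega\subset\mathbb R^n$ with connected boundary and a constant $A$ satisfying (1.1), with $m=2$, such that $(\lambda+\Lambda)^{-1}$ is unbounded in the norm of $L^p(\partial\Omega)$ for every $\lambda>0$. In particular, $e^{-t\Lambda}$ does not define a strongly continuous semigroup on $L^p(\partial\Omega)$.*

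For a single equation, the maximum principle makes $e^{-t\Lambda}$ a contraction on every $L^p(\partial\Omega)$. In that case analyticity on $C(\partial\Omega)$ was proved for smooth domains by Escher [E]. Poisson bounds, and analyticity on $L^1(\partial\Omega)$ and $C(\partial\Omega)$, were obtained for smooth and $C^{1,\alpha}$ domains by ter Elst and Ouhabaz [EO1, EO2, EO3]. The Robin problem for Laplace's equation on Lipschitz domains was treated by Lanzani and Shen [LS].

For systems even the boundedness of $e^{-t\Lambda}$ on $L^p$ is in question. The closest earlier work is that of Bechtel and Ouhabaz [BO]. For symmetric systems with Hölder continuous coefficients on Lipschitz domains, they proved off-diagonal bounds for $e^{-t\Lambda}$ with decay of order one. For *planar* domains they deduced analyticity and maximal regularity on $L^p(\partial\Omega)$ for all $1<p<\infty$. To our knowledge the corresponding problem for $n\ge3$ has remained open.

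Our proof of Theorem 1.4 uses the real variable method of Shen [S1], which has its origin in work of Caffarelli and Peral [CP]. Shen used it to solve the $L^p$ Dirichlet problem for $2\le p\le\frac{2(n-1)}{n-3}$, and later to estimate the Stokes resolvent [S2]. Its use for square function bounds such as (1.5) appears in [KW, T].

The method calls for a reverse Hölder inequality for local solutions, and here that inequality must be uniform in $\lambda$. Suppose that $\partial u/\partial\nu=-\lambda u$ on a surface ball. Caccioppoli's inequality controls only $|\lambda|^{1/2}u$ in $L^2$ there, while the $L^2$ theory of the Neumann problem requires control of $\lambda u$. We recover the missing factor $|\lambda|^{1/2}$ by testing against a solution of the adjoint Robin problem (Lemma 2.12). For $n=3$ the resulting estimates give Hölder decay above the scale $1/|\lambda|$. Theorem 1.6 then follows by a dyadic summation, in the spirit of the work of Dahlberg and Kenig [DK] on three-dimensional elastostatics.

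In Theorem 1.8 the coefficients force functions of low energy to be almost holomorphic in $x_1+ix_2$ and almost independent of the other variables. On a suitable cone, a function close to $(x_1+ix_2)^{(3-n)/2}$ then solves the homogeneous Neumann problem.

Theorems 1.4, 1.6 and 1.8 are proved in Sections 2, 3 and 4, respectively.

## 2. The $L^p$ Resolvent Estimate

Fix $\theta<\pi$. In Sections 2 and 3, constants may depend on $\Omega$, $A$ and $\theta$, but never on $\lambda\in\Sigma_\theta$. For $P\in\partial\Omega$ let $D(P,r)=B(P,r)\cap\Omega$ and $\Delta(P,r)=B(P,r)\cap\partial\Omega$. Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and
$$
[g]_{s,E}=\Big(\frac1{|E|}\int_E|g|^s\Big)^{1/s},
$$
using Lebesgue or surface measure according to the set $E$.

In suitable coordinates centered at $P$, the domain lies locally above the graph of a Lipschitz function $\psi$. We put
$$
Z_t=\{|x'|<t,\ \psi(x')<x_n<\psi(x')+t\},\qquad S_t=\{|x'|<t,\ x_n=\psi(x')\}. \tag{2.1}
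$$
The number $r_0>0$ is taken so small that the fixed multiples of $r_0$ occurring below are less than $1$ and less than the size of these coordinate patches.

For a function $w$ on $\Omega$ define
$$
N_rw(P)=\sup_{0<t<r}t^{-n}\int_{D(P,t)}|w|\,dx,\qquad Nw=N_\infty w. \tag{2.2}
$$
Comparing concentric and nearly concentric balls, we get
$$
Nw\le N_rw+C\inf_{\Delta(P,r)}Nw\quad\text{on }\Delta(P,r). \tag{2.3}
$$
Poincaré's inequality on the sets $Z_t$, summed over dyadic values of $t$, gives a constant $K\ge1$ such that, for $w\in H^1(\Omega)$ and $r<r_0$,
$$
N_rw(P)\le C\min\big\{[w]_{1,D(P,r)},[w]_{1,\Delta(P,r)}\big\}+C\int_0^{Kr}[\nabla w]_{1,D(P,t)}\,dt. \tag{2.4}
$$
For the second entry of the minimum one also uses the $W^{1,1}$ trace inequality.

If $\mathcal Lw=0$ and $|x-P|\le C\delta(x)$, the interior Schauder estimates yield
$$
|w(x)|+\delta(x)|\nabla w(x)|\le CN_{2|x-P|}w(P),\qquad |\nabla w(x)|\le CN_{2|x-P|}(\nabla w)(P). \tag{2.5}
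$$
Integration along vertical segments then shows that, for $s\ge1$,
$$
[w]_{s,D(P,r)}\le C[N_{Cr}w]_{s,\Delta(P,Cr)},\qquad [\nabla w]_{s,D(P,r)}\le C[N_{Cr}(\nabla w)]_{s,\Delta(P,Cr)}. \tag{2.6}
$$

We rely on the $L^2$ theory of the Dirichlet and Neumann problems. Let $D$ be $\Omega$ or one of the sets $Z_t$, and let $w\in H^1(D)$ satisfy $\mathcal Lw=0$. If $(\cdot)^*$ denotes the nontangential maximal function in $D$, then
$$
\|(w)^*\|_{L^2(\partial D)}\le C\|w\|_{L^2(\partial D)}, \tag{2.7}
$$
$$
\|(\nabla w)^*\|_{L^2(\partial D)}\le C\Big\|\frac{\partial w}{\partial\nu}\Big\|_{L^2(\partial D)}+C(\operatorname{diam}D)^{-1/2}\|\nabla w\|_{L^2(D)}. \tag{2.8}
$$
Under (1.1) these estimates are due to Kenig and Shen [KS]. Their periodicity assumption is met by rescaling and changing $A$ away from $\overline D$. Under (1.2) they are due to Dahlberg, Kenig and Verchota [DKV], and the last term in (2.8) accounts for rigid motions. The constants are uniform in $t$ by scaling. Since $Nw$ is dominated by the Hardy–Littlewood maximal function of $(w)^*$, both estimates hold with $N$ in place of $(\cdot)^*$.

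We also have
$$
\|w\|_{H^1(\Omega)}^2\le C\big(a(w,w)+\|w\|_2^2\big),\qquad\text{and}\qquad \|\nabla w\|^2_{L^2(\Omega)}\le Ca(w,w)\ \text{ if }w=0\text{ in }\Omega\setminus Z_t. \tag{2.9}
$$
Under (1.2) these are Korn's inequalities.

Note that $|b_1+\lambda b_2|\ge c(b_1+|\lambda|b_2)$ for $b_1,b_2\ge0$. Testing (1.3) with $u$ therefore gives
$$
a(u,u)+|\lambda|\,\|u\|_2^2\le C\Big|\int_{\partial\Omega}f\cdot\bar u\,d\sigma\Big|. \tag{2.10}
$$
Hence $\|\lambda u\|_2+\|\partial u/\partial\nu\|_2\le C\|f\|_2$. By (2.7)–(2.10),
$$
|\lambda|\,\|Nu\|_2\le C\|f\|_2,\qquad\text{and}\qquad\|N(\nabla u)\|_2\le C\|f\|_2\ \text{ if }|\lambda|\ge1. \tag{2.11}
$$

The main step is to localize these bounds. Let $q_0=\frac{2n}{n+1}<2$.

**Lemma 2.12.** *There is $\kappa>1$ with the following property. Let $u$ solve (1.3), where $f\in L^2(\partial\Omega)$ vanishes on $\Delta(P,\kappa r)$ and $r<8r_0$. Then $g=N_r(\nabla u)+|\lambda u|$ satisfies*
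$$
[g]_{2,\Delta(P,r)}\le Cr^{-1}[u]_{2,D(P,\kappa r)}, \tag{2.13}
$$
$$
[g]_{2,\Delta(P,r)}\le C[\nabla u]_{q_0,D(P,\kappa r)}+C[\lambda u]_{1,\Delta(P,\kappa r)}. \tag{2.14}
$$

*Proof.* Choose $t=Cr$ so that $D(P,2r)\subset Z_t$, and then $\kappa$ so that $\overline{Z_{5t}}\subset B(P,\kappa r)$.

For almost every $\rho\in(t,2t)$, the conormal derivative of $u$ on $\partial Z_\rho$ equals $-\lambda u$ on $S_\rho$ and is bounded by $C|\nabla u|$ elsewhere. Apply (2.8) in $Z_\rho$ and average in $\rho$. This gives
$$
\int_{\Delta(P,r)}g^2\,d\sigma\le C\int_{S_{2t}}|\lambda u|^2\,d\sigma+\frac Ct\int_{Z_{2t}}|\nabla u|^2\,dx. \tag{2.15}
$$

If $\eta$ is a real Lipschitz function and $w,v\in H^1(\Omega)$, then
$$
a(\eta w,v)-a(w,\eta v)=\int_\Omega A(w\otimes\nabla\eta)\cdot\nabla\bar v\,dx-\int_\Omega A\nabla w\cdot(\bar v\otimes\nabla\eta)\,dx. \tag{2.16}
$$
For $v=\eta w$ the right side is bounded by
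$$
C\|w\nabla\eta\|_{L^2(\Omega)}\big(\|\nabla(\eta w)\|_{L^2(\Omega)}+\|w\nabla\eta\|_{L^2(\Omega)}\big).
$$
Take $w=u$, and let $\eta=1$ on $Z_{4t}$, $\eta=0$ on $\Omega\setminus Z_{5t}$, and $|\nabla\eta|\le C/t$. Since $a(u,\eta^2u)=-\lambda\|\eta u\|_2^2$, we obtain from (2.9) the Caccioppoli inequality
$$
E:=\int_{Z_{4t}}|\nabla u|^2\,dx+|\lambda|\int_{S_{4t}}|u|^2\,d\sigma\le\frac C{t^2}\int_{Z_{5t}}|u|^2\,dx. \tag{2.17}
$$

We claim that
$$
\int_{S_{2t}}|\lambda u|^2\,d\sigma\le\frac{CE}t. \tag{2.18}
$$
This is clear if $|\lambda|t\le1$. Suppose that $|\lambda|t>1$, so that $|\lambda|\ge1$.

Given $h\in L^2(\partial\Omega)$, let $v$ solve (1.3) with $\bar\lambda$ and $h$ in place of $\lambda$ and $f$. Now let $\eta=1$ on $Z_{2t}$, $\eta=0$ on $\Omega\setminus Z_{4t}$, and $|\nabla\eta|\le C/t$. Test the equation for $v$ with $\eta u$, and the equation for $u$ with $\eta v$. The terms containing $\lambda$ cancel, and (2.16) gives
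$$
\Big|\int_{\partial\Omega}\eta u\cdot\bar h\,d\sigma\Big|=|a(\eta u,v)-a(u,\eta v)|\le\frac Ct\int_{Z_{4t}}\big(|u||\nabla v|+|\nabla u||v|\big)\,dx. \tag{2.19}
$$

Put $H=N(\nabla v)+|\lambda|Nv$. By (2.11), $\|H\|_2\le C\|h\|_2$. For $Q\in S_{4t}$ let
$$
e(Q)^2=\int_0^{4t}|\nabla u(Q+se_n)|^2\,ds.
$$
For almost every $Q$, at the points $x=Q+se_n$ with $0<s<4t$ we have
$$
|v(x)|\le\frac{CH(Q)}{|\lambda|},\qquad|\nabla v(x)|\le\frac{CH(Q)}{1+|\lambda|s},\qquad|u(x)|\le|u(Q)|+s^{1/2}e(Q).
$$
The first two bounds come from (2.5). It follows that
$$
\int_0^{4t}\big(|u||\nabla v|+|\nabla u||v|\big)\,ds\le\frac{CH(Q)}{|\lambda|}\Big(\log(1+4|\lambda|t)\,|u(Q)|+t^{1/2}e(Q)\Big).
$$
The logarithm is at most $C(|\lambda|t)^{1/2}$. Hence the right side of (2.19) is at most $C|\lambda|^{-1}t^{-1/2}E^{1/2}\|h\|_2$, and (2.18) follows by duality.

Combining (2.15), (2.17) and (2.18), we find that
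$$
[g]_{2,\Delta(P,r)}\le Ct^{-1}[u]_{2,Z_{5t}}. \tag{2.20}
$$
This proves (2.13).

For (2.14), let $b$ be the mean of $u$ over $S_{5t}$, and put $J=[\nabla u]_{q_0,Z_{5t}}+[\lambda u]_{1,S_{5t}}$. Functions in $W^{1,q_0}$ have traces in $L^2$. By the Sobolev–Poincaré and trace inequalities,
$$
[u-b]_{2,Z_{5t}}+[u-b]_{2,S_{5t}}\le CtJ,\qquad|\lambda b|\le J.
$$
If $|\lambda|t\ge1$, then $|b|\le tJ$, and (2.14) follows from (2.20).

If $|\lambda|t<1$, then $[\lambda u]_{2,S_{5t}}\le CJ$. The proof of (2.17), applied to $w=u-b$, gives
$$
\int_{Z_{4t}}|\nabla u|^2\,dx\le\frac C{t^2}\int_{Z_{5t}}|u-b|^2\,dx+C\int_{S_{5t}}|\lambda u||u-b|\,d\sigma\le Ct^nJ^2.
$$
In this case (2.14) follows from (2.15). ∎

Next we raise the exponent. Put $\kappa_1=8\kappa$.

**Lemma 2.21.** *There is $q_1\in(2,3)$ with the following property. Let $R<r_0$. For finitely many $j$, let $u_j$ solve (1.3) with $\lambda_j\in\Sigma_\theta$ and with data vanishing on $\Delta(P,\kappa_1R)$. Put*
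$$
G_j=N(\chi_{D(P,4R)}\nabla u_j)+|\lambda_ju_j|,\qquad G=\Big(\sum_jG_j^2\Big)^{1/2}.
$$
*Then*
$$
[G]_{q_1,\Delta(P,R)}\le\frac CR\Big(\sum_j[u_j]^2_{2,D(P,\kappa_1R)}\Big)^{1/2}. \tag{2.22}
$$
*Neither $q_1$ nor $C$ depends on the family.*

*Proof.* Let $C_1$ be a large constant, and suppose that $B(Q,C_1r)\subset B(P,2R)$, where $Q\in\partial\Omega$. By (2.3), (2.14) and (2.6),
$$
[G_j]_{2,\Delta(Q,r)}\le C[G_j]_{q_0,\Delta(Q,C_1r)}.
$$
We square and sum over $j$. Since $q_0<2$, Minkowski's inequality gives the same estimate for $G$.

Gehring's lemma [Gi, Chapter V], applied in a coordinate patch, now provides $q_1\in(2,3)$ such that $[G]_{q_1,\Delta(P,R)}\le C[G]_{2,\Delta(P,2R)}$. On $\Delta(P,2R)$ we have $G_j\le N_{8R}(\nabla u_j)+|\lambda_ju_j|$. Thus (2.13), with $r=8R$, completes the proof. ∎

In the setting of this lemma, $[\nabla u_j]_{1,D(Q,t)}\le C[G_j]_{1,\Delta(Q,t)}$ whenever $B(Q,t)\subset B(P,R)$. So if $Q\in\Delta(P,R/2)$ and $r\le R/(2K)$, inequality (2.4) becomes
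$$
N_ru_j(Q)\le C\min\big\{[u_j]_{1,D(Q,r)},[u_j]_{1,\Delta(Q,r)}\big\}+C\int_0^{Kr}[G_j]_{1,\Delta(Q,t)}\,dt. \tag{2.23}
$$

The next lemma is a version of Shen's real variable theorem [S1]. We include the argument because we need it on $\partial\Omega$ and for vector-valued data.

**Lemma 2.24.** *Let $\mathcal H$ be a Hilbert space, and let $T$ be a bounded sublinear map from $L^2(\partial\Omega;\mathcal H)$ to the nonnegative functions in $L^2(\partial\Omega)$. Let $q>2$, $\kappa_2>1$ and $r_1>0$. Suppose that*
$$
[Tf]_{q,\Delta(P,r)}\le C[Tf]_{2,\Delta(P,\kappa_2r)} \tag{2.25}
$$
*whenever $r<r_1$ and $f=0$ on $\Delta(P,\kappa_2r)$. Then $\|Tf\|_p\le C_p\|f\|_p$ for $2<p<q$. The constant $C_p$ depends only on $p$, $\Omega$ and the constants in the hypotheses.*

*Proof.* Let $M$ be the uncentered maximal operator on $\partial\Omega$, and put $E(t)=\{M((Tf)^2)>t\}$. Let $t\ge t_0=C_0\|f\|_2^2$. If $C_0$ is large, $E(t)$ has such small measure that each of its points lies at distance less than $r_1/10$ from $\partial\Omega\setminus E(t)$.

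By Vitali's lemma, $E(t)$ is covered by surface balls $\Delta_k$ of radius less than $r_1/2$, each of which meets $\partial\Omega\setminus E(t)$, with $\sum_k|\Delta_k|\le C|E(t)|$. For large $b$ we then have
$$
E(bt)\cap\Delta_k\subset\{M(\chi_{2\Delta_k}(Tf)^2)>bt\}.
$$

Let $0<\gamma<1$, and suppose that $M(|f|^2)\le\gamma t$ at some point of $\Delta_k$. Write $f=f_1+f_2$ with $f_1=f\chi_{2\kappa_2\Delta_k}$. Then $\|Tf_1\|_2^2\le C\gamma t|\Delta_k|$. Since $Tf_2\le Tf+Tf_1$, (2.25) gives $[Tf_2]_{q,2\Delta_k}^2\le Ct$. The weak type bounds for $M$ now yield $|E(bt)\cap\Delta_k|\le C(\gamma b^{-1}+b^{-q/2})|\Delta_k|$. Summing in $k$, we get
$$
|E(bt)|\le C(\gamma b^{-1}+b^{-q/2})|E(t)|+|\{M(|f|^2)>\gamma t\}|.
$$
Choose $b$, and then $\gamma$, so that the coefficient of $|E(t)|$ is at most $\frac12b^{-p/2}$. Multiply by $t^{p/2-1}$, integrate over $(t_0,t_1)$, and absorb the first term on the right. Letting $t_1\to\infty$, we obtain $\|Tf\|_p^p\le Ct_0^{p/2}+C\|f\|_p^p\le C\|f\|_p^p$. ∎

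**Proof of Theorem 1.4.** Fix the numbers $\lambda_j$. For $f=(f_j)$, let $u_j$ solve (1.3) with parameter $\lambda_j$ and datum $\lambda_jf_j$. Put
$$
Tf=\Big(\sum_j(Nu_j)^2\Big)^{1/2}.
$$
By (2.11), $T$ is bounded on $L^2$, uniformly in the family.

If $n\ge4$, define $q$ by $\frac1q=\frac1{q_1}-\frac1{n-1}$, so that $q>\frac{2(n-1)}{n-3}$. If $n=3$, let $q\in(2,\infty)$ be arbitrary. Let $R=2Kr<r_0$, and suppose that $f=0$ on $\Delta(P,\kappa_1R)$. By (2.3), (2.23) and Minkowski's inequality, for $Q\in\Delta(P,r)$,
$$
Tf(Q)\le C[Tf]_{2,\Delta(P,r)}+C\int_{\Delta(P,R)}\frac{G(Y)}{|Q-Y|^{n-2}}\,d\sigma(Y).
$$
As in [S1], we apply the fractional integration theorem on $\partial\Omega$, or Hölder's inequality if $n=3$. Together with (2.22) and (2.6), it gives
$$
[Tf]_{q,\Delta(P,r)}\le C[Tf]_{2,\Delta(P,r)}+CR\,[G]_{q_1,\Delta(P,R)}\le C[Tf]_{2,\Delta(P,\kappa_2r)}
$$
for a fixed $\kappa_2\ge2K\kappa_1$. By Lemma 2.24, $T$ is bounded on $L^p$ for $2\le p<q$.

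Since $|u_j|\le CNu_j$ almost everywhere on $\partial\Omega$, this proves (1.5) for $2\le p<q$. The adjoint of $(\lambda+\Lambda)^{-1}$ is $(\bar\lambda+\Lambda)^{-1}$, so (1.5) also holds for $q'<p\le2$. These exponents include the range in the theorem.

If $f$ is bounded, then $\lambda(\lambda+\Lambda)^{-1}f\to f$ in $L^2$ as $\lambda\to+\infty$, and these functions stay bounded in $L^s$ for every $s<q$. They therefore converge in $L^p$. Thus the operators $(\lambda+\Lambda)^{-1}$ form the resolvent of a densely defined operator on $L^p(\partial\Omega)$. As $\theta<\pi$ is arbitrary, the assertion about the semigroup follows.

Finally, (1.5) says that $\{\lambda(\lambda+\Lambda)^{-1}:\lambda\in\Sigma_\theta\}$ is $\mathcal R$-bounded on $L^p$. By the theorem of Weis [W], this property for some $\theta>\pi/2$ implies maximal regularity. ∎

**Remark 2.26.** For fixed $\Omega$, $A$ and $\theta$, the proof gives (1.5) on a slightly larger open interval when $n\ge4$. For $2\le p<q$ it also gives the uniform estimate $|\lambda|\,\|(u)^*\|_p\le C\|f\|_p$ for the Robin problem (1.3).

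## 3. The Three-Dimensional Case

In this section $n=3$ and $\alpha=1-2/q_1\in(0,1)$.

**Lemma 3.1.** *Let $u$ solve (1.3), where $f=0$ on $\Delta(P,\kappa_1R)$ and $R<r_0$. Then $u$ is Hölder continuous up to the boundary near $P$. If $|x-P|=\delta(x)\le R/(4K)$ and $\ell=2\delta(x)+|\lambda|^{-1}$, then*
$$
|u(x)|\le C\min\{1,(\ell/R)^\alpha\}\,[u]_{2,D(P,\kappa_1R)}. \tag{3.2}
$$

*Proof.* Put $U=[u]_{2,D(P,\kappa_1R)}$, and apply Lemma 2.21 to the single function $u$. By Hölder's inequality,
$$
[G]_{1,\Delta(Q,t)}\le Ct^{\alpha-1}R^{-\alpha}U\qquad\text{whenever }B(Q,t)\subset B(P,R). \tag{3.3}
$$
With (2.5) this gives $|\nabla u|\le C\delta^{\alpha-1}R^{-\alpha}U$ near $P$, which implies the Hölder continuity.

By (2.5), $|u(x)|\le CN_{2\delta(x)}u(P)$. Using (2.23) with $r=R/(2K)$, together with (3.3), we get $|u(x)|\le CU$.

If $\ell\le R/(2K)$, we use (2.23) with $r=\ell$ instead. Since $|u|\le|\lambda|^{-1}G\le\ell G$ on $\partial\Omega$,
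$$
|u(x)|\le C\ell\,[G]_{1,\Delta(P,\ell)}+C\int_0^{K\ell}[G]_{1,\Delta(P,t)}\,dt\le C(\ell/R)^\alpha U.\qquad∎
$$

**Proof of Theorem 1.6.** Fix $x\in\Omega$ and a nearest boundary point $P$, and let $\ell$ be as above. Put $R_k=2^{k+2}K\delta(x)$ for $k\ge0$, and let $k_*$ be the first index with $R_k\ge r_0$.

Write $f=\sum_{k=0}^{k_*}f_k$, where the $f_k$ are determined by
$$
f_0+\dots+f_k=f\chi_{\Delta(P,\kappa_1R_k)}\qquad\text{for }k<k_*.
$$
Then $R_k\le C$, and $f_k$ is supported in $\Delta(P,CR_k)$. If $k\ge1$, $f_k$ vanishes on $\Delta(P,\kappa_1R_{k-1})$.

Let $u_k$ solve (1.3) with datum $f_k$, and put $U_k=[u_k]_{2,D(P,\kappa_1R_k)}$. We use the interior estimate for $k=0$ and Lemma 3.1 for $k\ge1$. The result is
$$
|u(x)|\le C\sum_{k=0}^{k_*}\min\{1,(\ell/R_k)^\alpha\}\,U_k. \tag{3.4}
$$

We bound $U_k$ in two ways. By (2.6) and (2.11),
$$
U_k\le CR_k^{-1}\|Nu_k\|_2\le C|\lambda|^{-1}\|f_k\|_\infty. \tag{3.5}
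$$
Also, $H^1(\Omega)$ embeds in $L^6(\Omega)$ and has traces in $L^4(\partial\Omega)$. So (2.9) and (2.10) give
$$
U_k\le CR_k^{-1/2}\|u_k\|_{H^1(\Omega)}\le C\max\{1,|\lambda|^{-1}\}\,R_k^{-1/2}\|f_k\|_{4/3}. \tag{3.6}
$$
Here $R_k^{-1/2}\|f_k\|_{4/3}\le CR_k\|f\|_\infty$.

If $|\lambda|\le1$, estimate (1.7) follows from (3.4) and (3.6). If $|\lambda|>1$, we use (3.6) for the terms with $R_k\le|\lambda|^{-1}$, whose sum is at most $C|\lambda|^{-1}\|f\|_\infty$. For the other terms $R_k\ge\ell/2$, and (3.5) leads to a geometric series with the same bound. This proves (1.7).

We turn to continuity. Since $R_k^{-1/2}\|f_k\|_{4/3}\le CR_k^{1/2}\|f\|_4$, inequalities (3.4) and (3.6) also give $\|u\|_{L^\infty(\Omega)}\le C_\lambda\|f\|_4$. Let $Q\in\partial\Omega$. The solution with datum $f\chi_{\Delta(Q,\rho)}$ therefore tends to zero uniformly as $\rho\to0$. The solution with the remaining datum is continuous at $Q$ by Lemma 3.1. Hence $u\in C(\overline\Omega)$.

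Now let $f$ be Lipschitz. The function $u-f(P)/\lambda$ solves (1.3) with datum $f-f(P)$, and the $k$-th piece of this datum is bounded by $C_fR_k$. By (3.4) and (3.5),
$$
|\lambda u(x)-f(P)|\le C_f\sum_kR_k(\ell/R_k)^\alpha\le C_f\,\ell^\alpha.
$$
Letting $x$ approach the boundary, we obtain $\|\lambda(\lambda+\Lambda)^{-1}f-f\|_\infty\le C_f|\lambda|^{-\alpha}$. So the part of $\Lambda$ in $C(\partial\Omega)$ is densely defined. Since (1.7) holds for every $\theta<\pi$, the assertion on $C(\partial\Omega)$ follows.

By duality, $\|\lambda(\lambda+\Lambda)^{-1}f\|_1\le C\|f\|_1$. As $\lambda\to+\infty$, these operators converge strongly to the identity on $L^1$, because they do so on $L^2$. This gives the assertion on $L^1(\partial\Omega)$. ∎

## 4. Sharpness of the Range

Let $n\ge4$. Write $x=(x_1,x_2,y)$ with $y\in\mathbb R^{n-2}$, and identify the target $\mathbb R^2$ with $\mathbb C$. For $0<\varepsilon<1$ and $L\ge1$, define $A$ by
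$$
A\nabla u\cdot\nabla u=|\partial_1u+i\partial_2u|^2+\varepsilon|\partial_1u-i\partial_2u|^2+L|\nabla_yu|^2. \tag{4.1}
$$
This is a constant symmetric tensor satisfying (1.1), with $m=2$.

Only $\mathbb R^2$-valued functions are needed in this section. We now write $a(u,v)$ for the Hermitian form on $\mathbb C$-valued functions given by (4.1). Its real part is the form of the real system. As $v$ may be replaced by $iv$, the two forms have the same weak solutions.

For $0<\beta<1$ consider the cone
$$
\mathcal C=\Big\{x:\ \beta x_1>\max\big(|y|-|x_2|,\,-\tfrac12|x_2|\big)\Big\}, \tag{4.2}
$$
which is the region above a Lipschitz graph. Introduce coordinates $(\rho,\vartheta,w)$ by $x_1+ix_2=\rho e^{i\vartheta}$ and $y=\rho w$. Then $\mathcal C$ becomes $(0,\infty)\times\omega$, where
$$
\omega=\{(\vartheta,w):\ \vartheta\in I,\ |w|<h(\vartheta)\},\qquad h(\vartheta)=|\sin\vartheta|+\beta\cos\vartheta,
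$$
and $I=(-\vartheta_\beta,\vartheta_\beta)$ with $\vartheta_\beta=\pi-\arctan2\beta$. The function $h$ is Lipschitz and positive on $\overline I$. Hence $\omega$ is a bounded Lipschitz domain, and $\rho$ is comparable to $|x|$ on $\mathcal C$. Also $dx=\rho^{n-1}d\rho\,d\vartheta\,dw$.

We look for solutions $\rho^z\phi(\vartheta,w)$ by the usual method of operator pencils (see [KMR]). Put $z'=2-n-z$ and $X=w\cdot\nabla_w$. Define $\mathcal T_L(z)$, from $H^1(\omega)$ to its antidual, by
$$
\begin{aligned}
\langle\mathcal T_L(z)\phi,\chi\rangle=\int_\omega\Big\{&(z-X+i\partial_\vartheta)\phi\;(z'-X-i\partial_\vartheta)\bar\chi\\
&+\varepsilon\,(z-X-i\partial_\vartheta)\phi\;(z'-X+i\partial_\vartheta)\bar\chi+L\,\nabla_w\phi\cdot\nabla_w\bar\chi\Big\}\,d\vartheta\,dw.
\end{aligned} \tag{4.3}
$$
In the new coordinates,
$$
\partial_1\pm i\partial_2=e^{\pm i\vartheta}\rho^{-1}(\rho\partial_\rho-X\pm i\partial_\vartheta),\qquad\nabla_y=\rho^{-1}\nabla_w.
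$$
An integration by parts in $\rho$ shows that $\mathcal T_L(z)\phi=0$ exactly when $\rho^z\phi$ is a weak solution of the homogeneous Neumann problem on $\mathcal C$, away from the vertex.

For fixed $\beta$ and $\varepsilon$, and for $z$ in a bounded set,
$$
c\|\phi\|_{H^1(\omega)}^2+(L-1)\|\nabla_w\phi\|_{L^2(\omega)}^2\le\operatorname{Re}\langle\mathcal T_L(z)\phi,\phi\rangle+C\|\phi\|^2_{L^2(\omega)}, \tag{4.4}
$$
with constants independent of $L$. Thus $\mathcal T_L(z)$ is Fredholm of index zero. On the line $\operatorname{Re}z=\frac{2-n}2$ we have $z'=\bar z\neq0$, and the form (4.3) is positive definite. By the analytic Fredholm theorem, $\mathcal T_L(z)^{-1}$ is meromorphic in $\mathbb C$.

**Lemma 4.5.** *Let $V\subset\mathbb C$ be an open neighborhood of $\frac{3-n}2$. One can choose $\beta$, $\varepsilon$ and $L$ so that $\mathcal T_L(z_0)$ has a nontrivial kernel for some $z_0\in V$.*

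*Proof.* Let $\mathcal T_\infty(z)$ be the operator obtained by restricting (4.3) to functions $\phi,\chi\in H^1(I)$, independent of $w$. It does not depend on $L$, and it is also Fredholm of index zero. We first find a point of $V$ at which it is not injective.

Substitute $\phi=e^{iz\vartheta}\xi$ and $\bar\chi=e^{-iz'\vartheta}\zeta$, and put $b=h^{n-2}e^{i(z-z')\vartheta}$. Up to a positive factor, the restricted form is
$$
\int_Ib\,\big\{\dot\xi\dot\zeta+\varepsilon(2z\xi-i\dot\xi)(2z'\zeta+i\dot\zeta)\big\}\,d\vartheta,
$$
where a dot denotes $d/d\vartheta$. Denote the coefficient of $\dot\zeta$ in the integrand by $\varepsilon\tau$. The kernel of $\mathcal T_\infty(z)$ then corresponds to the solutions of the linear system
$$
\dot\xi=\frac{\varepsilon}{1+\varepsilon}\Big(\frac\tau b-2iz\xi\Big),\qquad\dot\tau=2z'b\,(2z\xi-i\dot\xi) \tag{4.6}
$$
with $\tau(\pm\vartheta_\beta)=0$.

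Solve (4.6) with $\xi=1$ and $\tau=0$ at $-\vartheta_\beta$, and set $F_{\beta,\varepsilon}(z)=\tau(\vartheta_\beta)$. This is an entire function, and its zeros are exactly the points where $\mathcal T_\infty(z)$ is not injective. Locally uniformly in $z$,
$$
\lim_{\varepsilon\to0}F_{\beta,\varepsilon}(z)=4zz'\int_Ih^{n-2}e^{i(2z+n-2)\vartheta}\,d\vartheta.
$$
As $\beta\to0$, the right side converges locally uniformly to
$$
4zz'\int_{-\pi}^{\pi}|\sin\vartheta|^{n-2}e^{i(2z+n-2)\vartheta}\,d\vartheta.
$$
This function is nonzero at $z=\frac{2-n}2$. It vanishes at $z=\frac{3-n}2$, because $|\sin\vartheta|^{n-2}e^{i\vartheta}$ changes sign under $\vartheta\mapsto\vartheta+\pi$. Applying Hurwitz's theorem twice, we can fix $\beta$, and then $\varepsilon$, so that $F_{\beta,\varepsilon}$ has an isolated zero $z_1\in V$. Let $B\subset V$ be a closed disc centered at $z_1$ with no zero on $\partial B$.

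Suppose that $\mathcal T_L(z)$ were invertible for all $z\in B$ and all $L\ge1$. We claim that $\|\mathcal T_L(z)^{-1}\|\le C$ on $\partial B$ for all large $L$. Otherwise there are $L_k\to\infty$, points $s_k\to s$ in $\partial B$, and unit vectors $\phi_k\in H^1(\omega)$ with $\mathcal T_{L_k}(s_k)\phi_k\to0$. Passing to a subsequence, we may assume that $\phi_k$ converges weakly in $H^1$ and strongly in $L^2$. By (4.4), the limit is nonzero and independent of $w$. Testing with functions independent of $w$, we see that it lies in the kernel of $\mathcal T_\infty(s)$. This is impossible, and the claim follows.

By the maximum principle, $\|\mathcal T_L(z_1)^{-1}\|\le C$ for large $L$. Let $g$ be any functional in the antidual of $H^1(I)$, and extend it to $H^1(\omega)$. The functions $\mathcal T_L(z_1)^{-1}g$ are bounded in $H^1(\omega)$. By (4.4), any weak limit $\phi$ as $L\to\infty$ is independent of $w$, and it satisfies $\mathcal T_\infty(z_1)\phi=g$. So $\mathcal T_\infty(z_1)$ is surjective, and hence injective. This contradicts $F_{\beta,\varepsilon}(z_1)=0$. ∎

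**Proof of Theorem 1.8.** By duality and interpolation with $L^2$, it is enough to treat $\frac{2(n-1)}{n-3}<p<\infty$. Fix $q$ with $\frac{2(n-1)}{n-3}<q<p$. By Lemma 4.5 we can choose $\beta$, $\varepsilon$, $L$, $z_0$ and $\phi_0\ne0$ so that $\mathcal T_L(z_0)\phi_0=0$ and
$$
\frac{2-n}2<\operatorname{Re}z_0<-\frac{n-1}q. \tag{4.7}
$$
Let
$$
\Omega=\mathcal C\cap\{x_2^2+|y|^2<1,\ x_1<2/\beta\}.
$$
This is a bounded Lipschitz domain with connected boundary, and it agrees with $\mathcal C$ in $B(0,1)$.

By (4.7), $u_0=\rho^{z_0}\phi_0$ belongs to $H^1$ on bounded parts of $\mathcal C$. Since a point has zero capacity, $u_0$ solves the homogeneous Neumann problem across the vertex as well. The trace of $\phi_0$ on $\partial\omega$ is not zero. Otherwise the extension of $u_0$ by zero would solve $\mathcal Lu_0=0$ in $\mathbb R^n$. It would then be real analytic, and so would vanish identically.

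Suppose now that $\mathcal R=(\lambda+\Lambda)^{-1}$ is bounded on $L^p(\partial\Omega)$ for some $\lambda>0$. By the trace theorem, $\mathcal R$ also maps $L^2$ into $L^{2(n-1)/(n-2)}$. Interpolating, we find $\gamma>0$ such that $\mathcal R$ maps $L^s$ into $L^{\tilde s}$ for all $2\le s\le q$, where $1/\tilde s=1/s-\gamma$. If $\Lambda v=g$, then $v=\mathcal R(g+\lambda v)$. After finitely many iterations we conclude that
$$
\Lambda v\in L^\infty(\partial\Omega)\quad\Longrightarrow\quad v\in L^q(\partial\Omega). \tag{4.8}
$$

The conormal derivative of $u_0$ is an element of $H^{-1/2}(\partial\Omega)$ that has mean zero and vanishes in $B(0,1)$. It is the limit in $H^{-1/2}(\partial\Omega)$ of bounded functions $g_k$ that have mean zero and vanish in $B(0,1/2)$. Let $v_k$ solve the Neumann problem with datum $g_k$. With a suitable choice of additive constants, $v_k\to u_0$ in $H^1(\Omega)$. By (4.8), each $v_k$ has its trace in $L^q(\partial\Omega)$.

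Let $\eta=\eta(\rho)$ be a smooth cutoff that equals $1$ near $\rho=0$ and whose support in $\overline{\mathcal C}$ lies in $B(0,1/2)$. For $v=v_k$ or $v=u_0$, define
$$
\widetilde v(z)=\int_0^\infty\eta(\rho)\,v(\rho,\cdot)\,\rho^{-z-1}\,d\rho.
$$
By Hardy's inequality, the integral converges in $H^1(\omega)$ for $\operatorname{Re}z<\frac{2-n}2$. For such $z$ and for $\chi\in H^1(\omega)$, the function $\Phi=\rho^{\overline{z'}}\chi$ belongs to $H^1(\Omega)$, and $a(v,\eta\Phi)=0$. Therefore
$$
\langle\mathcal T_L(z)\widetilde v(z),\chi\rangle=a(\eta v,\Phi)=a(\eta v,\Phi)-a(v,\eta\Phi).
$$
As in (2.16), the last expression is an integral over the support of $\nabla\eta$. It is thus entire in $z$, and it is bounded by $C\|v\|_{H^1(\Omega)}\|\chi\|_{H^1(\omega)}$ for $z$ in bounded sets.

It follows that $\widetilde v$ extends meromorphically to $\mathbb C$. Moreover, $\widetilde v_k\to\widetilde u_0$ in $H^1(\omega)$, uniformly on any circle that avoids the poles of $\mathcal T_L^{-1}$. Choose such a circle $\Gamma$, centered at $z_0$ and contained in the half-plane $\operatorname{Re}z<-\frac{n-1}q$.

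Since $v_k\in L^q(\partial\Omega)$,
$$
\int_0^\infty\|\eta(\rho)v_k(\rho,\cdot)\|^q_{L^q(\partial\omega)}\,\rho^{n-2}\,d\rho<\infty.
$$
By Hölder's inequality, the trace of $\widetilde v_k(z)$ on $\partial\omega$ is then holomorphic in that half-plane, with values in $L^2(\partial\omega)$. Its integral over $\Gamma$ is zero. Letting $k\to\infty$, we find that the trace of $\int_\Gamma\widetilde u_0(z)\,dz$ is zero too.

On the other hand,
$$
\widetilde u_0(z)=\phi_0\int_0^\infty\eta(\rho)\,\rho^{z_0-z-1}\,d\rho
$$
differs from $\phi_0/(z_0-z)$ by an entire function. Its integral over $\Gamma$ is $-2\pi i\,\phi_0$, whose trace is not zero. This contradiction shows that $(\lambda+\Lambda)^{-1}$ is unbounded on $L^p(\partial\Omega)$ for every $\lambda>0$.

If $e^{-t\Lambda}$ defined a strongly continuous semigroup on $L^p(\partial\Omega)$, its Laplace transform $(\lambda+\Lambda)^{-1}$ would be bounded there for large $\lambda$. This proves the last assertion. ∎

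**Remark 4.9.** For the coefficients (4.1), $\mathcal L=-(1+\varepsilon)(\partial_1^2+\partial_2^2)-L\Delta_y$. After a linear change of variables both components of a solution are harmonic, and they are coupled only through the conormal derivative. Theorem 1.8 makes no assertion about the class (1.2).
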